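\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bw}{{\bf w}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Scattering and Dispersion for a Discrete Dirac Equation]{A Short Proof of the Scattering and Dispersion Results for a One-Dimensional Discrete Dirac Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kopylova and Teschl proved that, for a discrete Dirac operator whose potential has a finite first moment, the
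scattering coefficients lie in the Wiener algebra and the evolution decays at the free rates.
We give a short, self-contained proof. Transformation operators and the Gelfand--Levitan--Marchenko equations
are replaced by one telescoping identity for a Wronskian, and the weighted estimate is obtained
without any analysis of degenerate stationary points.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the discrete Dirac equation
\begin{equation}\label{Dir}
\I\dot\bw(t)=\D\bw(t),\qquad
\D=\begin{pmatrix} m & d+q\\ d^*+q & -m\end{pmatrix},\qquad \bw_n=(u_n,v_n)\in\C^2,\quad n\in\Z,
\end{equation}
where $m>0$, $(du)_n=u_{n+1}-u_n$, and $q$ is a real sequence.
We write $\ell^p_\sigma$ for the space of sequences $u$ with $(1+|n|)^\sigma u_n\in\ell^p(\Z)$, put
$\bl^p_\sigma=\ell^p_\sigma\oplus\ell^p_\sigma$, and omit $\sigma$ if it is zero. Our standing assumption is
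\begin{equation}\label{q}
q\in\ell^1_1,\qquad q_n\ne1\quad\text{for all } n\in\Z.
\end{equation}
Then $\D$ is bounded and self-adjoint in $\bl^2$. Let $P_c$ be the projection onto its continuous subspace.

Under \eqref{q}, Kopylova and Teschl \cite{KT} showed that the transmission and reflection coefficients of $\D$
have absolutely convergent Fourier series, and they deduced the estimates
\begin{align}
\label{dec1}
\|\E^{-\I t\D}P_c\|_{\bl^1\to\bl^\infty}&=\mathcal O(t^{-1/3}),\quad t\to\infty,\\
\label{dec2}
\|\E^{-\I t\D}P_c\|_{\bl^2_\sigma\to\bl^2_{-\sigma}}&=\mathcal O(t^{-1/2}),\quad t\to\infty,\quad\sigma>1/2.
\end{align}
We reprove these results, under the same hypothesis, as Theorems~\ref{thm:scat} and~\ref{thm:dec}.
The remaining two estimates of \cite{KT} assume that no edge of the continuous spectrum is a resonance.
In Section~\ref{sec:nonres} we show that no operator \eqref{Dir} satisfies this assumption.

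The estimates \eqref{dec1}--\eqref{dec2} first appeared in \cite{KT1}, for more rapidly decaying $q$.
Wiener's lemma was applied to dispersive estimates by Goldberg and Schlag \cite{GS}.
Resonances under a first moment condition were treated by Egorova, Kopylova and Teschl \cite{EKT} for discrete
Schr\"odinger operators, and by Egorova, Holzleitner and Teschl \cite{EHT} for Jacobi operators.
In \cite{EKT,EHT,KT} the main difficulty is to divide a Wronskian, within the Wiener algebra, by a linear factor which
vanishes at the spectral edge. Following Guseinov \cite{Gus} and Egorova, Michor and Teschl \cite{EMT},
this is done by estimating the Fourier coefficients of the Jost solutions, then estimating the kernel of the Marchenko
equation, and finally deriving from that equation another one for the coefficients of the quotient.
The limit of the scattering matrix at the edge can be found without the Marchenko equation
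\cite{Kl,BFGS}, but the existence of this limit is a weaker statement.

Our proof runs as follows. The operator $\D^2$ is a direct sum of two Jacobi operators. This standard
supersymmetric reduction (see \cite[Section~5]{CGR}) makes the problem scalar. A contraction argument in the Wiener
algebra produces the Jost solutions and shows that, after removal of the plane wave, they have bounded variation in the
lattice variable. Green's formula then gives the required quotient as an explicit absolutely convergent series,
formula \eqref{key}. For \eqref{dec2}, boundedness in $\bl^2$ lets us discard all sites outside a region $|n|\le\nu t$,
and inside this region no degenerate stationary point occurs. This replaces the multi-scale estimates
of \cite{EKT,KT1}.

The simplification lies in the last three steps. The passage from Lemma~\ref{lem:key} to Theorem~\ref{thm:scat},
and from there to \eqref{dec1}, follows the scheme of \cite{EKT}. No result of the papers above is used.
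Apart from basic spectral theory (the Green function of a Jacobi operator, Stone's formula, and Weyl's theorem on
the essential spectrum, see \cite{tjac}), we quote only the lemmas of Wiener and van der Corput.

\section{Jost solutions}

Put $\rho_n=1-q_n$ and $L=d+q$, so that $(Lv)_n=v_{n+1}-\rho_nv_n$ and $(L^*u)_n=u_{n-1}-\rho_nu_n$. Then
\begin{equation}\label{square}
\D^2=(m^2+LL^*)\oplus(m^2+L^*L),\qquad LL^*=2-J_1,\qquad L^*L=2-J_2,
\end{equation}
where $J_1$ and $J_2$ are Jacobi operators
\begin{equation}\label{J}
(Jf)_n=a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1},\qquad a_n\in\R\setminus\{0\},\quad b_n\in\R,\quad a-1,\ b\in\ell^1_1.
\end{equation}
Namely, $b_n=1-\rho_n^2$ for both, $a_n=\rho_{n+1}$ for $J_1$, and $a_n=\rho_n$ for $J_2$.

Let $J$ be any operator of the form \eqref{J}, and set $W_n(f,\varphi)=a_n(f_{n+1}\varphi_n-f_n\varphi_{n+1})$.
If $Jf=xf$ and $J\varphi=y\varphi$, we have Green's formula
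\begin{equation}\label{Green}
W_n(f,\varphi)-W_{n-1}(f,\varphi)=(x-y)f_n\varphi_n.
\end{equation}
For $x=y$ the Wronskian is thus constant, and we drop the index $n$.

The Wiener algebra $\cA$ consists of the functions $F=\sum_{j\in\Z}\hat F_jz^j$ of $z=\E^{\I\theta}$ with
$\|F\|_\cA=\sum_j|\hat F_j|<\infty$. Multiplication by $z$ is an isometry of $\cA$.
To obtain \eqref{dec2} we also keep track of one derivative away from $z=\pm1$. Fix $\delta\in(0,1)$, to be chosen in
Section~\ref{sec:dec}, and let
\[
K=\{\theta\in[-\pi,\pi]:|\sin\theta|\ge\delta\},\qquad \cB=\cA\cap C^1(K),\qquad
\|F\|_\cB=\|F\|_\cA+\max_K|dF/d\theta|.
\]
Both $\cA$ and $\cB$ are Banach algebras, and their norms are invariant under $z\mapsto z^{-1}$.
Let $\cB_+$ be the closed subalgebra of $\cB$ defined by $\hat F_j=0$ for $j<0$. Its elements extend continuously
to $|z|\le1$ as power series, with $|F(z)|\le\|F\|_\cA$.

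\begin{lemma}\label{lem:Jost}
For $0<|z|\le1$ the equation $Jf=(z+z^{-1})f$ has unique solutions $f_n^\pm(z)=z^{\pm n}h_n^\pm(z)$ such that
$h_n^\pm(z)\to1$ as $n\to\pm\infty$. Every $h_n^\pm$ belongs to $\cB_+$, and
\begin{equation}\label{BV}
\sup_{\pm n\ge0}\|h_n^\pm\|_\cB<\infty,\qquad \sum_{\pm n\ge0}\|h_{n+1}^\pm-h_n^\pm\|_\cA<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The reflection $n\mapsto-n$ preserves the class \eqref{J}, so it suffices to treat the upper sign.
Two solutions with the stated asymptotics have Wronskian zero, which gives uniqueness.
For $f_n=z^nh_n$ the equation reads
\begin{equation}\label{rec}
h_{n-1}-h_n=z^2(h_n-h_{n+1})+r_n,\qquad r_n:=(1-a_{n-1})h_{n-1}-zb_nh_n+z^2(1-a_n)h_{n+1}.
\end{equation}
Consider, for some $N\ge0$, the fixed point problem
\begin{equation}\label{fix}
h_n=1+\sum_{k>n}S_{k-n}\,r_k,\quad n\ge N,\qquad S_j=\sum_{l=0}^{j-1}z^{2l}=\frac{1-z^{2j}}{1-z^2},
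\end{equation}
in the space of bounded sequences $(h_n)_{n\ge N}$ with values in $\cB_+$.
The two expressions for $S_j$ show that $\|S_j\|_\cB\le Cj$. Hence the linear part of \eqref{fix} has norm at most
\[
C\sum_{k>N}k\big(|1-a_{k-1}|+|b_k|+|1-a_k|\big),
\]
which is less than one for large $N$. So \eqref{fix} has a bounded solution. It satisfies
$\sum_{k>N}k\|r_k\|_\cB<\infty$, and therefore $h_n\to1$ in $\cB$. Taking differences in \eqref{fix}, we find
\[
h_{n-1}-h_n=\sum_{k\ge n}z^{2(k-n)}r_k,\qquad n>N.
\]
This implies \eqref{rec} for $n>N$, as well as
$\sum_{n>N}\|h_{n-1}-h_n\|_\cA\le\sum_{k>N}k\|r_k\|_\cA<\infty$.
Finally, since $a_{n-1}\ne0$, equation \eqref{rec} determines $h_{N-1},h_{N-2},\dots\in\cB_+$ recursively.
\end{proof}

For $|z|=1$ we have $f^\pm(z^{-1})=\overline{f^\pm(z)}$ by uniqueness, and the asymptotics give
$W(f^\pm(z),f^\pm(z^{-1}))=\pm(z-z^{-1})$. The functions
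\[
W(z)=W(f^+(z),f^-(z)),\qquad W^\pm(z)=W(f^\mp(z),f^\pm(z^{-1}))
\]
belong to $\cB$. For $z\ne\pm1$, expanding $f^\mp(z)$ in the basis $f^\pm(z)$, $f^\pm(z^{-1})$ yields
\[
(z-z^{-1})f^\mp(z)=W(z)f^\pm(z^{-1})\pm W^\pm(z)f^\pm(z).
\]
Taking the Wronskian of each side with its complex conjugate, we obtain
\begin{equation}\label{lower}
|W|^2=|z-z^{-1}|^2+|W^\pm|^2\ge|z^2-1|^2.
\end{equation}
Thus the transmission and reflection coefficients of $J$ are well defined for $z\ne\pm1$, and they satisfy
\begin{equation}\label{TR}
T=\frac{z-z^{-1}}{W},\qquad R^\pm=\pm\frac{W^\pm}{W},\qquad Tf^\mp(z)=R^\pm f^\pm(z)+f^\pm(z^{-1}).
\end{equation}

We now return to $\D$. Let $g(\theta)=\sqrt{m^2+2-2\cos\theta}$, and let
${\bf W}(\bw^1,\bw^2)=u^1_nv^2_{n+1}-u^2_nv^1_{n+1}$ be the Dirac Wronskian.
For $\lambda=g(\theta)$, the equation $\D\bw=\lambda\bw$ is equivalent to
\[
J_1u=(2\cos\theta)u,\qquad v=(\lambda+m)^{-1}L^*u,
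\]
and any two solutions satisfy $(\lambda+m){\bf W}(\bw^1,\bw^2)=W(u^1,u^2)$.
The Jost solutions $\bw^\pm(\theta)$ of $\D$ are normalized by $\E^{\mp\I n\theta}u_n^\pm\to1$ as $n\to\pm\infty$,
so their first components are the solutions $f^\pm$ for $J_1$. Consequently the scattering coefficients of $\D$,
defined in \cite{KT} as
\[
\frac{2\I\sin\theta}{(\lambda+m){\bf W}(\bw^+(\theta),\bw^-(\theta))}\qquad\text{and}\qquad
\pm\frac{{\bf W}(\bw^\mp(\theta),\bw^\pm(-\theta))}{{\bf W}(\bw^+(\theta),\bw^-(\theta))},
\]
coincide with $T$ and $R^\pm$ for $J_1$. For $\lambda=-g(\theta)$ one normalizes the second component and
replaces $\lambda+m$ by $\lambda-m$. Then $u=(\lambda-m)^{-1}Lv$ and $(\lambda-m){\bf W}(\bw^1,\bw^2)=W(v^1,v^2)$,
and one gets the coefficients of $J_2$.

\section{The Wiener algebra}

In this section $|z|=1$. The next lemma takes the place of the Gelfand--Levitan--Marchenko theory.

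\begin{lemma}\label{lem:key}
Let $\ve\in\{1,-1\}$ and $n\in\Z$. Then $W_n(f^\pm(z),f^\pm(\ve))\in(z-\ve)\cA$.
\end{lemma}

\begin{proof}
By reflection we may again take the upper sign. Put $\zeta=\ve z$ and $p_n=h^+_n(z)h^+_n(\ve)$.
We claim that
\begin{equation}\label{key}
W_n(f^+(z),f^+(\ve))=(z-\ve)\Big(\zeta^np_n+\sum_{k\ge n}\zeta^k(p_{k+1}-p_k)\Big).
\end{equation}
By \eqref{BV} the series converges absolutely in $\cA$, so \eqref{key} proves the lemma.

Since $z+z^{-1}-2\ve=(z-\ve)(1-\zeta^{-1})$ and $f_n^+(z)f_n^+(\ve)=\zeta^np_n$, Green's formula \eqref{Green} shows that
the left side of \eqref{key} increases by $(z-\ve)(\zeta^n-\zeta^{n-1})p_n$ when we pass from $n-1$ to $n$.
The right side increases by the same amount. Both sides equal $\zeta^n(z-\ve)+o(1)$ as $n\to\infty$.
Hence they agree.
\end{proof}

Recall Wiener's lemma \cite{Wie}: if $F\in\cA$ has no zero on the unit circle, then $1/F\in\cA$.

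\begin{theorem}\label{thm:scat}
For every operator \eqref{J}, the functions $T$ and $R^\pm$ extend to elements of $\cB\subset\cA$.
In particular, under \eqref{q} the transmission and reflection coefficients of $\D$ on both spectral bands belong to $\cA$.
\end{theorem}

\begin{proof}
Suppose that $W(\ve)=0$ for some $\ve\in\{1,-1\}$. Then $f^-(\ve)$ is a nonzero multiple of $\varphi=f^+(\ve)$.
The ideal $(z-\ve)\cA$ is invariant under $z\mapsto z^{-1}$. By Lemma~\ref{lem:key} it therefore contains
$W_0(F,\varphi)$ whenever $F$ is one of the four solutions $f^\pm(z)$, $f^\pm(z^{-1})$.
For any two of these solutions,
\[
\varphi_jW(F,G)=G_jW_0(F,\varphi)-F_jW_0(G,\varphi),\qquad j=0,1.
\]
As $\varphi_0$ and $\varphi_1$ are not both zero, it follows that $W,W^\pm\in(z-\ve)\cA$.

Let $P(z)$ be the product of the factors $z-\ve$ over those $\ve\in\{1,-1\}$ with $W(\ve)=0$, the empty product being $1$.
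Then $W/P$ and $W^\pm/P$ belong to $\cA$. (If there are two factors, use $\frac2{z^2-1}=\frac1{z-1}-\frac1{z+1}$.)
By \eqref{lower} and continuity, $|W/P|\ge|(z^2-1)/P|$ on the whole circle. The polynomial on the right vanishes only at
points where $W\ne0$. So $W/P$ has no zeros, and $P/W\in\cA$ by Wiener's lemma. Hence
\[
T=\frac{z-z^{-1}}{P}\cdot\frac PW\in\cA,\qquad R^\pm=\pm\frac{W^\pm}{P}\cdot\frac PW\in\cA.
\]
These functions are $C^1$ on $K$, because $W,W^\pm\in\cB$ and $W\ne0$ on $K$.
\end{proof}

\section{Dispersive decay}\label{sec:dec}

Differentiating $g^2=m^2+2-2\cos\theta$ gives
\[
gg'=\sin\theta,\qquad (g')^2+gg''=\cos\theta,\qquad 3g'g''+gg'''=-gg'.
\]
So $g'$ vanishes only where $\sin\theta=0$, and there $g''\ne0$. At a zero of $g''$ we therefore have $g'''=-g'\ne0$.
We choose $\delta$ so small that $g''\ne0$ whenever $|\sin\theta|\le\delta$, and we put $\nu=\frac14\min_K|g'|>0$.

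The van der Corput lemma \cite[Chapter~VIII, Proposition~2]{St} states that
$|\int_I\E^{\I\phi}d\theta|\le C_k\mu^{-1/k}$ if $k\ge2$, $\phi$ is real and smooth, and $|\phi^{(k)}|\ge\mu>0$ on the
interval $I$. Step i) below is the argument of \cite[Lemma~5.1]{EKT}.

\begin{lemma}\label{lem:osc}
For $F\in\cB$, $j\in\Z$ and $|t|\ge1$,
\[
\Big|\int_{-\pi}^\pi\E^{\I(j\theta-tg(\theta))}F\,d\theta\Big|\le C\|F\|_\cB\times
\begin{cases}|t|^{-1/3}&\text{for all } j,\\ |t|^{-1/2}&\text{for } |j|\le2\nu|t|.\end{cases}
\]
\end{lemma}

\begin{proof}
{\it Step i)} Let $I$ be a closed interval on which $g^{(k)}\ne0$, where $k\in\{2,3\}$. Expand $F$ in its Fourier series.
Linear terms in the phase do not affect its $k$-th derivative, so the van der Corput lemma, applied term by term,
bounds the integral over $I$ by $C|t|^{-1/k}\|F\|_\cA$. Since $g''$ and $g'''$ have no common zero,
$[-\pi,\pi]$ splits into finitely many such intervals. This gives the first bound.
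\smallskip\\
{\it Step ii)} By Step i) with $k=2$, the complement of $K$ contributes at most $C|t|^{-1/2}\|F\|_\cA$.
If $|j|\le2\nu|t|$, then on $K$ the phase $\phi=j\theta-tg$ satisfies $|\phi'|\ge2\nu|t|$ and $|\phi''|\le C|t|$.
One integration by parts bounds the integral over $K$ by $C|t|^{-1}\|F\|_\cB$.
\end{proof}

\begin{theorem}\label{thm:dec}
Under \eqref{q}, the estimates \eqref{dec1} and \eqref{dec2} hold.
\end{theorem}

\begin{proof}
{\it Step i)} The eigenvectors of $\D$ and those of $\D^2$ span the same subspace, so $P_c=P_c(J_1)\oplus P_c(J_2)$
by \eqref{square}. Moreover $|\D|\ge m$ and
\[
\E^{-\I t\D}=\frac12\sum_\pm\big(1\pm\D|\D|^{-1}\big)\E^{\mp\I t|\D|}.
\]
The band matrix $\D$ is bounded on $\bl^\infty$ and on $\bl^2_{-\sigma}$. It therefore suffices to prove the two estimates,
for both signs of $t$, for the scalar operators
\[
U(t)=\Omega^{-s}\E^{-\I t\Omega}P_c(J),\qquad \Omega=(m^2+2-J)^{1/2},\qquad J\in\{J_1,J_2\},\quad s\in\{0,1\}.
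\]
Their matrices are symmetric, so we consider only entries with $n\le k$.
\smallskip\\
{\it Step ii)} For nonreal $z$ with $|z|<1$, the solution $f^\pm(z)$ is square summable near $\pm\infty$. Hence
\[
\big[(J-z-z^{-1})^{-1}\big]_{n,k}=\frac{f_n^-(z)f_k^+(z)}{W(z)},\qquad n\le k.
\]
By Lemma~\ref{lem:Jost} and \eqref{lower}, the right side extends continuously to $z=\E^{\pm\I\theta}$, $0<\theta<\pi$,
and these points correspond to the spectral parameter $2\cos\theta\mp\I0$. Thus the spectrum of $J$ in $(-2,2)$ is
absolutely continuous. Outside $[-2,2]$ it is discrete by Weyl's theorem, so $P_c(J)$ is the spectral projection
of $(-2,2)$. Stone's formula and the substitution $x=2\cos\theta$ now give
\begin{equation}\label{kernel}
[U(t)]_{n,k}=\frac1{2\pi}\int_{-\pi}^\pi\E^{-\I tg(\theta)}g(\theta)^{-s}\,Tf_n^-f_k^+\,d\theta,\qquad n\le k.
\end{equation}
By the scattering relation in \eqref{TR},
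\[
Tf_n^-f_k^+=\begin{cases}
z^{k-n}\,Th_n^-h_k^+,& n\le0\le k,\\[1mm]
z^{k-n}\,\overline{h_n^+}h_k^++z^{k+n}R^+h_n^+h_k^+,&0\le n\le k,\\[1mm]
z^{k-n}\,h_n^-\overline{h_k^-}+z^{-k-n}R^-h_n^-h_k^-,&n\le k\le0.
\end{cases}
\]
In view of \eqref{BV} and Theorem~\ref{thm:scat}, the function $g^{-s}Tf_n^-f_k^+$ is a sum of at most two terms $z^jF$
with $|j|\le|n|+|k|$ and $\|F\|_\cB\le C$, where $C$ does not depend on $n$ and $k$.
For $|t|\ge1$, Lemma~\ref{lem:osc} and \eqref{kernel} yield
\begin{equation}\label{point}
\sup_{n,k\in\Z}\big|[U(t)]_{n,k}\big|\le C|t|^{-1/3},\qquad
\sup_{|n|,|k|\le\nu|t|}\big|[U(t)]_{n,k}\big|\le C|t|^{-1/2}.
\end{equation}
The first bound proves \eqref{dec1}.
\smallskip\\
{\it Step iii)} Let $M$ be multiplication by $(1+|n|)^{-\sigma}$, and let $\Pi$ be multiplication by the indicator
function of $|n|\le\nu|t|$. In the operator norm of $\ell^2$ we have $\|U(t)\|\le m^{-s}$ and
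$\|(1-\Pi)M\|\le(\nu|t|)^{-\sigma}$. Estimating $M\Pi U(t)\Pi M$ by its Hilbert--Schmidt norm and using the second bound
in \eqref{point}, we get
\begin{align*}
\|MU(t)M\|&\le\|M\Pi U(t)\Pi M\|+2\|U(t)\|\,\|(1-\Pi)M\|\\
&\le C|t|^{-1/2}\sum_{n\in\Z}(1+|n|)^{-2\sigma}+C|t|^{-\sigma}.
\end{align*}
For $\sigma>1/2$ this proves \eqref{dec2}.
\end{proof}

\section{The non-resonant case}\label{sec:nonres}

An edge $\lambda\in\{\pm m,\pm\sqrt{m^2+4}\}$ is called a resonance if $\D\bw=\lambda\bw$ has a nonzero bounded solution.
For $q\in\ell^1_2$ and in the absence of resonances, \cite{KT} also states the rates $t^{-4/3}$ in
$\bl^1_1\to\bl^\infty_{-1}$ and $t^{-3/2}$ in $\bl^2_\sigma\to\bl^2_{-\sigma}$, $\sigma>3/2$.
These two statements hold vacuously, for the following reason.

\begin{proposition}
Under \eqref{q}, the edge $\lambda=m$ is always a resonance, and the Wronskian of the Jost solutions vanishes there.
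\end{proposition}

\begin{proof}
Let $u_n=\prod_{k>n}(1-q_k)$. By \eqref{q}, this sequence has finite nonzero limits as $n\to\pm\infty$.
Since $u_{n-1}=\rho_nu_n$, we have $L^*u=0$, and so $\D(u,0)=m(u,0)$.
Also $J_1u=2u$, so both Jost solutions $f^\pm(1)$ of $J_1$ are multiples of $u$.
\end{proof}

\end{document}
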